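\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\bier}{Bier}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sm}{\setminus}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title{\bfseries Bier spheres and decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bj\"orner, Paffenholz, Sj\"ostrand and Ziegler proved that Bier spheres are
shellable. Shellability is the weakest of the $k$-decomposability properties
of Provan and Billera. We show that the Bier sphere of a complex whose missing
faces have at most $k+2$ elements is $k$-decomposable, and that this is best
possible for every~$k$. The theorem extends to Murai's spheres. A variant
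holds for a still larger class, and proves that all co-letterplace spheres
are shellable.

The extremal examples are polytopal. For all $d\ge4k+4$ we obtain a simplicial
$d$-polytope that is $(k+1)$-decomposable but not weakly $k$-decomposable. We
also show that weak $k$-decomposability of simplicial $d$-polytopes can fail
for $k=d/2-O(d^{2/3})$. The previous bound was of order $\sqrt d$.
\end{abstract}

\section*{Introduction}

Let $\Delta$ be a simplicial complex on $[1,n]=\{1,\dots,n\}$ with
$\emptyset\in\Delta$ and $[1,n]\notin\Delta$, and let
$\Delta^*=\{D:[1,n]\sm D\notin\Delta\}$ be its Alexander dual. Bier
\cite{Bier} discovered that the deleted join of these two complexes is an
$(n-2)$-sphere, which we denote by $\bier(\Delta)$. Bj\"orner, Paffenholz,
Sj\"ostrand and Ziegler \cite[Thm.~4.1]{BPSZ} proved that it is shellable.

Their theorem has since been carried over to other spheres. Murai \cite{Murai}
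replaced $\Delta$ by a multicomplex and obtained spheres that are shellable
and edge decomposable. \v{C}uki\'c and Delucchi \cite{CD} and Billera and Nevo
\cite{BN} proved shellability results for non-boolean Bier posets, a direction
that we do not pursue. D'Al\`i, Fl{\o}ystad and Nematbakhsh \cite{DFN}
generalized Bier spheres by means of co-letterplace ideals; see also
\cite{FGM}. Their spheres bound shellable balls, but we know of no earlier
proof that the spheres themselves are shellable. For recent work on
polytopality see \cite{FL,HY}.

Provan and Billera \cite{PB} placed shellability at the weak end of a
hierarchy of properties, called $k$-decomposability, which begins with vertex
decomposability at $k=0$. De Loera and Klee \cite{DK} found simplicial
polytopes that are not even weakly $0$-decomposable. H\"ahnle, Klee and Pilaud
\cite{HKP} showed that in dimension $d$ these polytopes can fail to be weakly
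$k$-decomposable for $k$ up to about $\sqrt{2d}$. Their boundaries are Bier
spheres. So one may ask how far the shellability theorem can be strengthened.

\smallskip\noindent
Our results are the following.
\begin{itemize}\itemsep=0pt
\item If all missing faces of $\Delta$, or all missing faces of $\Delta^*$,
  have at most $k+2$ elements, then $\bier(\Delta)$ is $k$-decomposable. The
  same holds for Murai's spheres (Theorem~\ref{thm:main}). For large $k$ this
  recovers the shellability theorems of \cite{BPSZ} and~\cite{Murai}.
\item We attach a sphere to every ``nested'' subset of a product of finite
  sets, and prove that it is $k$-decomposable for an explicit $k$
  (Theorem~\ref{thm:nested}). In particular, all the spheres of \cite{DFN} are
  shellable.
\item Both bounds are sharp for every $k$. For each $d\ge4k+4$ there is a
  simplicial $d$-polytope whose boundary is a Bier sphere that is
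  $(k+1)$-decomposable but not weakly $k$-decomposable
  (Theorem~\ref{thm:sharp}).
\item For large $d$ there are simplicial $d$-polytopes that are not weakly
  $k$-decomposable for any $k\le d/2-10d^{2/3}$ (Theorem~\ref{thm:half}).
\item The ``many shellable spheres'' counted in \cite[Sect.~6.1]{BPSZ} are all
  $(\lfloor n/2\rfloor-1)$-decomposable. For almost all of them this is
  optimal up to $O(n^{2/3})$ (Theorem~\ref{thm:half}).
\item Although they need not be vertex decomposable, all Bier spheres satisfy
  the Hirsch bound (Proposition~\ref{prop:hirsch}).
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic Definitions and Examples}

In this section we recall decomposability and describe the spheres to be
studied. General background on simplicial complexes is in \cite{Bj}.

A \emph{missing face} of a complex is a minimal subset of the ground set that
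is not a face. The \emph{deletion} $\Gamma-\tau$ consists of the faces of
$\Gamma$ that do not contain $\tau$. We count $\{\emptyset\}$ as a simplex, and
we call the complex with no faces \emph{void}. Throughout, $k\ge0$ is an
integer.

\begin{defi}[Provan and Billera \cite{PB}]
A pure complex $\Gamma$ is \emph{$k$-decomposable} if it is a simplex, or if it
has a face $\tau$ with $1\le|\tau|\le k+1$ such that $\Gamma-\tau$ is pure of
the same dimension as $\Gamma$, and both $\Gamma-\tau$ and the link of $\tau$
are $k$-decomposable. The same recursion without the condition on the link
defines \emph{weakly $k$-decomposable} complexes.
\end{defi}

A pure complex is shellable if and only if it is $k$-decomposable for some $k$
\cite{PB}. Joining with a simplex commutes with deletions and links, so it
preserves $k$-decomposability.

Let $V_1,\dots,V_m$ be non-empty finite sets. Write $E$ for their disjoint union
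and $V=V_1\times\dots\times V_m$ for their product. A \emph{box} is a product
$Q_1\times\dots\times Q_m$ with $Q_q\subseteq V_q$. Each $\sigma\subseteq E$
determines a possibly empty box
\[
Q(\sigma)\ :=\ (V_1\sm\sigma)\times\dots\times(V_m\sm\sigma).
\]

\begin{defi}
For $J\subseteq V$ put
\[
B(J):=\{\sigma\subseteq E: Q(\sigma)\cap J\neq\emptyset\}
\qquad\text{and}\qquad
\Sigma(J):=B(J)\cap B(V\sm J).
\]
\end{defi}

This is the setting of \cite{Murai} and \cite{FGM}. The complex $B(V)$ is a join
of boundaries of simplices, hence a sphere. The facets of $B(J)$ are the sets
$F_\varphi:=E\sm\{\varphi_1,\dots,\varphi_m\}$ for $\varphi\in J$. We call $J$
\emph{proper} if $\emptyset\ne J\ne V$. If $J$ is not proper, then $\Sigma(J)$
is void.

\begin{lemma}\label{lem:pure}
If $J$ is proper, then $\Sigma(J)$ is pure, with facets of size $|E|-m-1$. Its
facets are the ridges of $B(J)$ that lie in only one facet of $B(J)$.
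\end{lemma}

\begin{proof}
One can pass between any two points of a box by changing one coordinate at a
time. So if $\sigma\in\Sigma(J)$, then $Q(\sigma)$ contains points
$\varphi\in J$ and $\psi\notin J$ that differ in one coordinate. Then $\sigma$
lies in the ridge $F_\varphi\cap F_\psi$, whose box is $\{\varphi,\psi\}$.
\end{proof}

Three families of spheres from the literature have the form $\Sigma(J)$.

\smallskip\noindent\emph{Bier spheres.}
Take $V=\{0,1\}^n$, identified with the set of subsets of $[1,n]$, and
$J=\Delta$. Give the elements $0$ and $1$ of $V_i$ the names $x_i$ and $y_i$,
and write $(A,D)$ for $\{x_i:i\in A\}\cup\{y_i:i\in D\}$. The box of $(A,D)$ is
the interval from $A$ to $[1,n]\sm D$. Hence
\[
\Sigma(\Delta)=\{(A,D):A\in\Delta,\ D\in\Delta^*,\ A\cap D=\emptyset\}
=\bier(\Delta).
\]

\noindent\emph{Murai spheres} \cite{Murai}.
Here each $V_q$ is a chain $\{0,\dots,c_q\}$, and $J$ is a proper order ideal
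of $V$.

\smallskip\noindent\emph{Co-letterplace spheres} \cite{DFN}.
Here $P$ is a finite poset, $V=[1,r]^P$, and $J\ne V$ is a non-empty order ideal
in the poset $\Hom(P,[1,r])\subseteq V$ of order-preserving maps.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Decomposability of Bier spheres}

Our decompositions begin with the deletion of one vertex. What remains is an
iterated cone over a smaller sphere, together with a layer of additional
facets. The next lemma reduces the removal of this layer to a question about
the complexes $B(L)$.

For $\emptyset\ne K\subseteq L\subseteq V$ write $L\to_kK$ if there is a chain
$L=L_0\supset\dots\supset L_h=K$, with $h\ge0$, such that each $B(L_i)$ arises
from $B(L_{i-1})$ by deleting a face that has at most $k+1$ vertices and a
$k$-decomposable link. The \emph{slices} of $J\subseteq V$ are the sets
\[
J_v:=\{\psi\in V_2\times\dots\times V_m:(v,\psi)\in J\}\qquad(v\in V_1).
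\]

\begin{lemma}\label{lem:slice}
Let $J$ be proper, and let $v\in V_1$ satisfy $J_v\subseteq J_w$ for all
$w\in V_1$. Assume that $U:=V_1\sm\{v\}$ is not empty. Put
$V':=U\times V_2\times\dots\times V_m$, and regard $J':=J\cap V'$ and
$K:=U\times J_v$ as subsets of $V'$. Suppose that
\begin{itemize}\itemsep=0pt
\item[\rm(i)] each of $\Sigma(J')$ and $\Sigma(J_v)$ is void or
  $k$-decomposable;
\item[\rm(ii)] if $J_v\ne\emptyset$, then $J'\to_kK$;
\item[\rm(iii)] if $J_v=\emptyset$, then $B(J')$ is $k$-decomposable.
\end{itemize}
Then $\Sigma(J)$ is $k$-decomposable.
\end{lemma}

\begin{proof}
If $v$ is a vertex of $\Sigma(J)$, then its link is $\Sigma(J')$. So it suffices
to show that $\Sigma(J)-v$ is $k$-decomposable, with facets of size $|E|-m-1$.
Let $C$ be the join of $\Sigma(J_v)$ with the full simplex on $U$. We claim that
\begin{equation}\label{eq:del}
\Sigma(J)-v\ =\ C\ \uplus\ \big(B(J')\sm B(K)\big).
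\end{equation}

Let $\sigma\subseteq E\sm\{v\}$, and put $T:=\prod_{q\ge2}(V_q\sm\sigma)$. The
box $Q(\sigma)$ contains $\{v\}\times T$, and $J_v$ is the smallest slice. So
$Q(\sigma)$ meets $V\sm J$ if and only if $T\not\subseteq J_v$. If $T$ meets
$J_v$, it follows that $\sigma\in\Sigma(J)$ if and only if $\sigma\in C$. If $T$
misses $J_v$, then $\sigma\notin C$, and $\sigma\in\Sigma(J)$ if and only if
$\sigma\in B(J')$. Finally, a face $\sigma$ of $B(J')$ lies in $B(K)$ exactly
when $T$ meets $J_v$. This proves~\eqref{eq:del}.

If $J_v=\emptyset$, then the right side of \eqref{eq:del} is $B(J')$, and (iii)
applies. Otherwise $J_v$ is proper. By (i) and Lemma~\ref{lem:pure}, $C$ is then
$k$-decomposable, with facets of size $|E|-m-1$. For $K\subseteq L\subseteq J'$
put
\[
\Gamma(L):=C\uplus\big(B(L)\sm B(K)\big).
\]
This is a simplicial complex, by \eqref{eq:del} applied to
$L\cup(\{v\}\times J_v)$. It is pure, because a member of $B(L)\sm B(K)$ lies in
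a facet of $B(L)$, and this facet has size $|E|-m-1$ and is not in $B(K)$.

Consider a step $B(L_i)=B(L_{i-1})-\tau$ of the chain given by (ii). Since
$K\subseteq L_i$, we have $\tau\in B(L_{i-1})\sm B(K)$, and so $\tau\notin C$.
Hence $\Gamma(L_{i-1})$ and $B(L_{i-1})$ have the same faces containing $\tau$.
Thus $\tau$ has the same link in both, and $\Gamma(L_{i-1})-\tau=\Gamma(L_i)$.
These deletions lead from $\Gamma(J')=\Sigma(J)-v$ to $\Gamma(K)=C$.
\end{proof}

For the rest of this section let $V_q=\{0,\dots,c_q\}$. The \emph{degree} of
$\varphi\in V$ is $|\varphi|:=\varphi_1+\dots+\varphi_m$. Let
$\tau_\varphi\subseteq E$ consist of the elements of $V_q$ smaller than
$\varphi_q$, for all $q$. Then $|\tau_\varphi|=|\varphi|$, and $Q(\tau_\varphi)$
is the product of chains $V_{\ge\varphi}$. The vertex decomposability in the
next lemma was observed by Murai \cite[Sect.~1]{Murai}.

\begin{lemma}\label{lem:ideal}
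Let $L$ be a non-empty order ideal of $V$. Then $B(L)$ is $0$-decomposable. For
$0\ne\varphi\in L$, the link of $\tau_\varphi$ in $B(L)$ is $0$-decomposable,
and $B(L)-\tau_\varphi=B(L\sm V_{\ge\varphi})$.
\end{lemma}

\begin{proof}
A non-empty box meets an order ideal if and only if its least point lies in
that ideal. The least point of $Q(\sigma)$ is $\ge\varphi$ if and only if
$\sigma\supseteq\tau_\varphi$. This gives the formula for the deletion. The link
is $B(L\cap V_{\ge\varphi})$, formed in $V_{\ge\varphi}$, where
$L\cap V_{\ge\varphi}$ is an order ideal.

It remains to prove the first assertion, by induction on $|L|$. If $|L|=1$, then
$B(L)$ is a simplex. Otherwise take $\varphi\in L$ of degree $1$. Then
$\tau_\varphi$ is a vertex whose deletion and link come from smaller non-empty
ideals.
\end{proof}

\begin{theorem}\label{thm:main}
Let $J$ be a proper order ideal in a product of chains $V$. If every minimal
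element of $V\sm J$ has degree at most $k+2$, then $\Sigma(J)$ is
$k$-decomposable.

In particular, $\bier(\Delta)$ is $k$-decomposable if all missing faces of
$\Delta$, or all missing faces of $\Delta^*$, have at most $k+2$ elements.
\end{theorem}

\begin{proof}
We use induction on $|E|$. If $c_1=0$, the first factor can be omitted without
changing $\Sigma(J)$. Otherwise we apply Lemma~\ref{lem:slice} with $v=c_1$.
Condition (iii) holds by Lemma~\ref{lem:ideal}.

Let $\psi$ be a minimal point outside $J_v$, and let $w$ be least with
$(w,\psi)\notin J$. For $\psi'<\psi$ we have $(v,\psi')\in J$, and hence
$(w,\psi')\in J$. So $(w,\psi)$ is minimal in $V\sm J$, which gives
\begin{equation}\label{eq:deg}
w+|\psi|\ \le\ k+2.
\end{equation}
Thus $J_v$ satisfies the degree hypothesis. So does $J'$, since minimal elements
of $V'\sm J'$ are minimal in $V\sm J$. Condition (i) follows by induction.

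For (ii), assume $J_v\ne\emptyset$. Let $L$ be an order ideal of $V'$ with
$K\subsetneq L\subseteq J'$, and choose $\varphi$ minimal in $L\sm K$. Then
$\varphi$ is minimal in $V'\sm K$. So $\varphi=(0,\psi)$, where $\psi\neq0$ is a
minimal point outside $J_v$. Since $(0,\psi)\in J$, we have $w\ge1$ in
\eqref{eq:deg}, and therefore $|\tau_\varphi|\le k+1$. Lemma~\ref{lem:ideal}
gives $L\to_kL\sm V'_{\ge\varphi}$. This is a smaller order ideal that still
contains $K$. Starting from $L=J'$ and repeating, we get $J'\to_kK$.

The last assertion follows, since $\bier(\Delta)\cong\bier(\Delta^*)$.
\end{proof}

\begin{cor}\label{cor:flag}
If $\Delta$ is a flag complex, then $\bier(\Delta)$ is vertex decomposable. If
$\dim\Delta\le k$ or $\dim\Delta^*\le k$, then $\bier(\Delta)$ is
$k$-decomposable.\qed
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nested Sets}

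Lemma~\ref{lem:slice} makes no use of an order on the sets $V_q$. This suggests
the following class.

\begin{defi}
A set $J\subseteq V_1\times\dots\times V_m$ is \emph{nested} if $m=0$, or if its
slices are nested and form a chain under inclusion (repetitions allowed).
\end{defi}

By induction on $m$, the empty set is nested, and so is the complement of a
nested set. Order ideals in products of chains are nested. In general, the order
of the slices in a given coordinate may depend on the values of the earlier
coordinates.

The \emph{dimension} of a non-empty box is $\sum_q(|Q_q|-1)$. For
$J\ne\emptyset$ let $s(J)$ be the largest dimension of a box contained in $J$.
For example, $s(\Delta)=\dim\Delta+1$.

\begin{lemma}\label{lem:peel}
If $K\subsetneq L$ are nested, then $L\sm\{\varphi\}$ is nested for some
$\varphi\in L\sm K$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Among the $v\in V_1$ with
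$K_v\ne L_v$, choose one for which $K_v$ is smallest. Then $K_v$ is comparable
with every slice $L_w$, because either $L_w=K_w$ or
$K_v\subseteq K_w\subseteq L_w$. So $K_v$ and the slices $L_w\subsetneq L_v$
form a chain. Its largest member $M$ is nested, and $M\subsetneq L_v$.

By induction there is $\psi\in L_v\sm M$ such that $L_v\sm\{\psi\}$ is nested.
Every slice of $L$ contains $L_v$ or is contained in $M$, so it is comparable
with $L_v\sm\{\psi\}$. Hence $\varphi=(v,\psi)$ has the required property.
\end{proof}

Next comes an exchange property, of the kind commonly used to prove that a
monomial ideal has linear quotients. For $w\in V_q$ let $\varphi[w]$ be the
point obtained from $\varphi$ by changing its $q$-th coordinate to $w$.

\begin{lemma}\label{lem:exchange}
If $\varphi\ne\psi$ lie in a nested set $L$, then there is a $q$ with
$\psi_q\ne\varphi_q$ and $\varphi[\psi_q]\in L$.
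\end{lemma}

\begin{proof}
Write $\varphi=(v,\varphi')$ and $\psi=(w,\psi')$. If $v\ne w$ and
$\varphi'\in L_w$, take $q=1$. Otherwise $L_w\subseteq L_v$ and
$\varphi'\ne\psi'$, and induction applies to $\varphi',\psi'\in L_v$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\varphi\in L$, and let $L$ and $L\sm\{\varphi\}$ be nested and non-empty.
Then $B(L\sm\{\varphi\})=B(L)-R$ for a face $R$ with $|R|\le s(L)$ that lies in
only one facet of $B(L)$.
\end{lemma}

\begin{proof}
Put $R:=\{w\in F_\varphi:\varphi[w]\in L\}$. By Lemma~\ref{lem:exchange}, every
$\psi\in L\sm\{\varphi\}$ has a coordinate in $R$, so $R\not\subseteq F_\psi$.
On the other hand, a subset of $F_\varphi$ that misses some $w\in R$ lies in the
facet $F_{\varphi[w]}$ of $B(L\sm\{\varphi\})$. Hence
$B(L)-R=B(L\sm\{\varphi\})$.

The box $\prod_q(\{\varphi_q\}\cup(R\cap V_q))$ has dimension $|R|$. Suppose
that it contains a point $\psi\notin L$. Apply Lemma~\ref{lem:exchange} to
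$\varphi$ and $\psi$ in the nested set $(V\sm L)\cup\{\varphi\}$. We get a $q$
with $\psi_q\ne\varphi_q$ and $\varphi[\psi_q]\notin L$, although
$\psi_q\in R$. So the box lies in $L$, and $|R|\le s(L)$.
\end{proof}

\begin{theorem}\label{thm:nested}
For every proper nested set $J\subseteq V$, the complex $\Sigma(J)$ is a
shellable sphere. It is $k$-decomposable whenever
$k+1\ge\min\{s(J),s(V\sm J)\}$.
\end{theorem}

\begin{proof}
Since $\Sigma(J)=\Sigma(V\sm J)$, we may assume $s(J)\le k+1$. By
Lemmas~\ref{lem:peel} and~\ref{lem:step}, we have $L\to_kK$ for all non-empty
nested sets $K\subseteq L$ with $s(L)\le k+1$. Taking a single point for $K$, we
see that $B(L)$ is then $k$-decomposable.

In particular, $B(J)$ is a shellable proper subcomplex of full dimension in a
sphere. So it is a PL ball \cite[Thm.~11.4]{Bj}, and by Lemma~\ref{lem:pure} its
boundary sphere is $\Sigma(J)$.

Now we use induction on $|E|$. As before we may assume $|V_1|\ge2$. Choose $v$
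so that $J_v$ is the smallest slice. The sets $J'$, $J_v$ and $K$ of
Lemma~\ref{lem:slice} are nested, and none of them contains a box of dimension
greater than $s(J)$. So condition (i) holds by induction, and (ii) and (iii)
hold by the first paragraph.
\end{proof}

\begin{cor}
All co-letterplace spheres are shellable. If $P$ has width $\omega$, then those
that come from order ideals of $\Hom(P,[1,r])$ are
$(\omega(r-1)-1)$-decomposable.
\end{cor}

\begin{proof}
Order the coordinates by a linear extension $p_1,\dots,p_m$ of $P$. Fix values
at $p_1,\dots,p_{q-1}$, and let $\ell$ be the largest value at an element below
$p_q$, or $\ell=1$ if there is no such element. A value $w<\ell$ at $p_q$ has no
completion to a member of $J$. If the value at $p_q$ of a member of $J$ is
lowered, but not below $\ell$, then the map stays order-preserving and hence
stays in $J$. So the sets of completions form a chain, and $J$ is nested.

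A box of order-preserving maps satisfies $\max Q_p\le\min Q_{p'}$ for $p<p'$.
Thus each chain of $P$ contributes at most $r-1$ to its dimension, and
Dilworth's theorem gives $s(J)\le\omega(r-1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower Bounds}

We return to Bier spheres. For $a,b\ge1$ and $n=a+b+1$, let $S(a,b)$ be the Bier
sphere of the complex of all subsets of $[1,n]$ of size at most $a$. Its facets
are the disjoint pairs $(A,D)$ with $|A|=a$ and $|D|=b$. It is the boundary of a
simplicial $(a+b)$-polytope, polar to the transportation polytope
$\{z\in[0,1]^n:\sum z_i=a+\frac12\}$; see \cite[Sect.~3]{HKP}. By
\cite[Thm.~11]{HKP}, it is not weakly $k$-decomposable if
$\min\{a,b\}\ge(k+3)^2/4$.

As in \cite{DK} and \cite{HKP}, we contradict purity at the first moment when a
certain configuration appears. The configuration in \cite{HKP} involves up to
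$k+2$ deleted faces, which causes the quadratic bound. Ours involves only two.

Let $\bier(\Delta)$ have $2n$ vertices, and suppose that it is weakly
$k$-decomposable. Then there are complexes
\[
\Sigma_0=\bier(\Delta),\qquad \Sigma_t=\Sigma_{t-1}-\tau_t\quad(1\le t\le N),
\]
all pure with facets of size $n-1$, such that $|\tau_t|\le k+1$ and $\Sigma_N$
is a simplex. Let $\sigma=(A,D)\in\Sigma_t$. A position $i\in[1,n]\sm(A\cup D)$
is \emph{$x$-blocked} for $\sigma$ at time $t$ if $\sigma\cup\{x_i\}$ contains
one of $\tau_1,\dots,\tau_t$. We call $\sigma$ an \emph{$x$-fork} at time $t$ if
at least two positions are $x$-blocked. The terms \emph{$y$-blocked} and
\emph{$y$-fork} are defined likewise.

There are no forks at time $0$. At time $N$ the empty face is a fork, because
$n+1\ge3$ vertices have been deleted. The next two lemmas also hold with the
roles of $x,A,\Delta$ and $y,D,\Delta^*$ exchanged.

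\begin{lemma}\label{lem:witness}
To each position $l$ that is $y$-blocked for $\sigma$ at time $t$ one can assign
a face $(A_l,D_l)\subseteq\sigma$ with at most $k$ vertices, so that
$(A_l\cup A_{l'},D_l\cup D_{l'})$ is a $y$-fork at time $t$ whenever $l\ne l'$.
\end{lemma}

\begin{proof}
Choose $h\le t$ with $\tau_h\subseteq\sigma\cup\{y_l\}$. Then $y_l\in\tau_h$,
since $\sigma\in\Sigma_t$. Take $(A_l,D_l)=\tau_h\sm\{y_l\}$.
\end{proof}

\begin{lemma}\label{lem:new}
Let $(A,D)$ be an $x$-fork at time $t$ but not at time $t-1$. Then there are two
positions $i,j\notin A\cup D$ such that the following holds for every face
$(A,D')\in\Sigma_t$ with $D\subseteq D'$ and $i,j\notin D'$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $D'$ is not a facet of $\Delta^*$.
\item[\rm(ii)] The same positions are $y$-blocked for $(A,D')$ at times $t$ and
  $t-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose two positions $i,j$ that are $x$-blocked for $(A,D)$ at time $t$, where
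$i$ is not $x$-blocked at time $t-1$. Then $x_i\in\tau_t$. Since $i\notin A$,
this gives (ii).

Suppose that $D'$ is a facet of $\Delta^*$. Then a facet of $\Sigma_t$
containing $(A,D')$ has the form $(A',D')$. By purity, $A'\cup D'$ misses only
one position. So $A'$ contains $i$ or $j$, and the facet contains one of
$\tau_1,\dots,\tau_t$. This is impossible.
\end{proof}

We call the faces $(A,D')$ in this lemma the \emph{extensions} of the fork, and
the positions outside $A\cup D'\cup\{i,j\}$ \emph{available}. If $l$ is
available and not $y$-blocked, and $D'\cup\{l\}\in\Delta^*$, then
$(A,D'\cup\{l\})$ is again an extension.

\begin{theorem}\label{thm:sharp}
For $b\ge3k+2$, the polytopal sphere $S(k+2,b)$ is $(k+1)$-decomposable but not
weakly $k$-decomposable. Hence Theorems~\ref{thm:main} and~\ref{thm:nested} are
sharp for every $k$.
\end{theorem}

\begin{proof}
Here $n=k+b+3$, the missing faces of $\Delta$ have $k+3$ elements, and
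$s(\Delta)=k+2$. So Theorem~\ref{thm:main} gives $(k+1)$-decomposability.

Suppose that a weak $k$-decomposition exists. Call all $y$-forks \emph{bad}, and
call an $x$-fork $(A,D)$ \emph{bad} if $|A|\le k$. There is a bad fork at time
$N$. Let $t\ge1$ be the first time at which there is a bad fork $(A,D)$.

First assume that it is a bad $x$-fork. An extension $(A,D')$ with $|D'|<b$ has
at least $n-k-(b-1)-2=2$ available positions. At most one is $y$-blocked, by
Lemma~\ref{lem:new}(ii) and the choice of $t$. So we can enlarge $D'$ until
$|D'|=b$, which contradicts Lemma~\ref{lem:new}(i).

Now assume that it is a $y$-fork. By Lemma~\ref{lem:witness} we may choose it
with $|D|\le2k$. An extension $(A',D)$ with $|A'|\le k+1$ has at least
\[
n-(k+1)-2k-2\ =\ b-2k\ \ge\ k+2
\]
available positions. Its $x$-blocked positions were already blocked at time
$t-1$, when there was no bad fork. If $|A'|\le k$, there is thus at most one. If
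$|A'|=k+1$, then Lemma~\ref{lem:witness} assigns to them sets $A_l\subseteq A'$
of size at most $k$, any two of which have union $A'$. The sets $A'\sm A_l$ are
non-empty and pairwise disjoint, so at most $k+1$ positions are $x$-blocked. In
both cases $A'$ can be enlarged. We reach $|A'|=k+2$, which again contradicts
Lemma~\ref{lem:new}(i).
\end{proof}

To bring $k$ close to $n/2$ we allow more blocked positions. Put
\[
u:=\lceil n^{1/3}\rceil\qquad\text{and}\qquad p:=16u.
\]
Call a complex on $[1,n]$ \emph{$c$-rich} if it contains all sets of size less
than $c$ and has the following property: for all disjoint sets
$D,W\subseteq[1,n]$ with $|D|=c-3$ and $|W|=p$, the set $D\cup T$ is a facet for
at least a quarter of the $3$-element subsets $T\subseteq W$.

\begin{prop}\label{prop:rich}
Let $\Delta$ be $a$-rich and let $\Delta^*$ be $b$-rich, where $a+b\le n$. If
$0\le k\le\min\{a,b\}-9u^2$, then $\bier(\Delta)$ is not weakly
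$k$-decomposable.
\end{prop}

\begin{proof}
The hypotheses give $u\ge2$ and $a,b\ge9u^2\ge p$. In particular the sphere has
$2n$ vertices. Suppose that a weak $k$-decomposition exists. This time call a
fork $(A,D)$ of either kind \emph{bad} if $|A|\le a-p$ and $|D|\le b-p$. Let
$t\ge1$ be the first time at which there is a bad fork $(A,D)$. By symmetry we
may assume that it is an $x$-fork.

\smallskip\noindent{\itshape{\bfseries Claim.}
For an extension $(A,D')$ with $|D'|<b$, fewer than $u$ positions are
$y$-blocked.}
\smallskip

Suppose that $u$ positions are $y$-blocked. They were so at time $t-1$, and
Lemma~\ref{lem:witness} assigns faces $(A_l,D_l)$ to them. The union of two of
these faces is a fork at time $t-1$, so it is not bad. Since
$|A_l\cup A_{l'}|\le a-p$, this means that $|D_l\cup D_{l'}|>b-p$. Fix a set
$Z\supseteq D'$ of size $b$. The $u$ sets $Z\sm D_l$ have at least $b-k\ge9u^2$
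elements each, and any two share fewer than $p$ elements. Hence
\[
b\ \ge\ 9u^3-\binom u2p\ >\ u^3\ \ge\ n.
\]
This contradiction proves the claim.

An extension with $|D'|\le b-3$ has at least $n-(a-p)-(b-3)-2>p$ available
positions. By the claim we can therefore reach an extension with $|D'|=b-3$.
Choose a set $W$ of $p$ positions available for it.

For each ordered triple of distinct elements of $W$, try to add the three
elements to $D'$ in turn. By the claim, fewer than $3up^2$ triples run into a
$y$-blocked position. Since $\Delta^*$ is $b$-rich, at least
\[
\tfrac14\,p(p-1)(p-2)\ \ge\ 4u\cdot\tfrac{15}{16}\cdot\tfrac{14}{16}\,p^2
\ >\ 3up^2
\]
triples complete $D'$ to a facet of $\Delta^*$. So some extension contradicts
Lemma~\ref{lem:new}(i).
\end{proof}

Let $\mathcal M_n$ be the family of complexes on $[1,n]$ that contain all sets
of size less than $\lceil n/2\rceil$ and no set of size greater than
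$\lceil n/2\rceil$. This is the family used in \cite[Sect.~6.1]{BPSZ} to produce
doubly exponentially many shellable spheres, most of them non-polytopal.

\begin{theorem}\label{thm:half}\leavevmode
\begin{itemize}\itemsep=0pt
\item[\rm(i)] For all large $d$, the boundary
  $S(\lfloor d/2\rfloor,\lceil d/2\rceil)$ of a simplicial $d$-polytope is
  $(\lfloor d/2\rfloor-1)$-decomposable, but not weakly $k$-decomposable for any
  $k\le d/2-10d^{2/3}$.
\item[\rm(ii)] For $n\ge2$ and every $\Delta\in\mathcal M_n$, the sphere
  $\bier(\Delta)$ is $(\lfloor n/2\rfloor-1)$-decomposable. The proportion of
  $\Delta\in\mathcal M_n$ for which it is weakly $k$-decomposable for some
  $k\le n/2-10n^{2/3}$ tends to $0$ as $n\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The positive statements follow from Corollary~\ref{cor:flag}. For the negative
ones we use Proposition~\ref{prop:rich}, noting that $9u^2=(9+o(1))n^{2/3}$. The
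complex that defines $S(a,b)$ is $a$-rich and its dual is $b$-rich. This
gives~(i).

For (ii), let $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$, and choose
$\Delta\in\mathcal M_n$ uniformly at random. The $a$-element sets are facets of
$\Delta$ independently with probability $\frac12$, and all smaller sets are
faces. The same holds for $\Delta^*$ with $b$ in place of $a$. By Hoeffding's
inequality, a given pair $D,W$ violates the richness condition with probability
at most
\[
\exp\Big(-\tfrac18\binom p3\Big)\ \le\ e^{-70u^3}\ \le\ e^{-70n}.
\]
There are at most $3^n$ pairs. So with probability at least
$1-2\cdot3^ne^{-70n}$, the complex $\Delta$ is $a$-rich and $\Delta^*$ is
$b$-rich.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Observations}

\subsubsection*{5.1 Diameters}

Decomposability was introduced in order to bound the diameter of the
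facet-ridge graph, and vertex decomposability implies the Hirsch bound
\cite{PB}. By Theorem~\ref{thm:half}, this argument is unavailable for almost
all $\Delta\in\mathcal M_n$. The bound holds nevertheless. For the polars of
$2\times n$ transportation polytopes it is due to Kim \cite[Sect.~3.5]{Kim}.

\begin{prop}\label{prop:hirsch}
Any two facets $F,G$ of $\bier(\Delta)$ have distance at most $|F\sm G|+1$. If
the sphere has $\nu$ vertices, then its diameter is at most $\nu-(n-1)$.
\end{prop}

\begin{proof}
The \emph{root} of a facet $F=(A,D)$ is the position $r\notin A\cup D$; thus
$A\in\Delta$ and $A\cup\{r\}\notin\Delta$. \emph{Pivoting} at $i\in A$ replaces
$x_i$ by $x_r$ if $(A\sm\{i\})\cup\{r\}\in\Delta$, and by $y_i$ otherwise. The
result is an adjacent facet, with root $i$ or $r$ respectively.

Fix $G=(A',D')$, with root $r'$. Call $F$ \emph{good} if $r\ne r'$ or if $A$ and
$A'$ are comparable. We show that a good facet $F\ne G$ has a good neighbor that
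shares one more vertex with $G$. If $r=r'$, then by the symmetry between
$\Delta$ and $\Delta^*$ we may assume $A'\subsetneq A$. Pivoting at any
$i\in A\sm A'$ then brings in $y_i\in G$, and the result is good. If $r\ne r'$,
we may assume $r\in A'$. Then $A\not\subseteq A'$, because
$A\cup\{r\}\notin\Delta$. If some $i\in A\sm A'$ differs from $r'$, pivot at
$i$. Both $x_r$ and $y_i$ lie in $G$, and the new root is not $r'$. Otherwise
$(A\sm\{r'\})\cup\{r\}\subseteq A'$. Then pivoting at $r'$ brings in $x_r\in G$
and gives a good facet.

If $F$ is not good, pivot at some $i\in A\sm A'$. Either this brings in
$y_i\in G$ and keeps the root, or it brings in $x_{r'}$ and gives a good facet.
So we reach $G$ in $|F\sm G|=|F\cup G|-(n-1)$ steps, with at most one extra
step. The extra step occurs only if $x_{r'}$ is a vertex of the sphere outside
$F\cup G$. Both bounds follow.
\end{proof}

\subsubsection*{5.2 The worst case}

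For $n\ge3$, let $\kappa(n)$ be the least $k$ such that all Bier
$(n-2)$-spheres are $k$-decomposable. The complexes $\Delta$ and $\Delta^*$
cannot both have $[1,n]$ as a missing face. So Theorems~\ref{thm:main}
and~\ref{thm:half} give
\[
n/2-O(n^{2/3})\ \le\ \kappa(n)\ \le\ n-3.
\]
We have not determined the asymptotics of $\kappa(n)$. By
Theorem~\ref{thm:main}, a Bier sphere can fail to be
$\lfloor n/2\rfloor$-decomposable only if both $\Delta$ and $\Delta^*$ have a
missing face with more than $\lfloor n/2\rfloor+2$ elements. We do not know
whether such a failure occurs.

\end{document}
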